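\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Infl}{Inf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Defres}{Defres}
\DeclareMathOperator{\Indinf}{Indinf}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Higher Brauer relations and gluing for $p$-biset functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

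\begin{abstract}
Let $p$ be an odd prime and let $X$ be the extraspecial group of order $p^3$ and exponent $p$. By a theorem of Bouc, all Brauer relations in finite $p$-groups come from one relation in $X$. We prove an analogue for syzygies of every order: the rational representation functor has a projective resolution whose $n$-th term is a finite sum of copies of the functor represented by $X^n$. Every finitely generated rational $p$-biset functor has a similar resolution. We deduce a criterion for a rational functor to be determined by gluing over sections of bounded order, and a coresolution of the Dade functor in which every kernel is so determined. No such theorem holds for $p$-biset functors in general. For every prime, we find a morphism between finitely generated projective functors whose kernel is not generated by any proper subquotient-closed class of $p$-groups.
\end{abstract}

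\maketitle

\section{Introduction and definitions}

Fix a prime $p$. Unless stated otherwise, groups are finite $p$-groups. We write $B(H,G)$ for the Burnside group of $(H,G)$-bisets, and regard its elements as morphisms from $G$ to $H$. A \emph{$p$-biset functor}, or simply a functor, is an additive functor from the resulting category to abelian groups \cite{Bouc-Book}. Examples are the representable functors $B_Y=B(-,Y)$, the Burnside functor $B=B_1$, the rational representation functor $R_\Qq$, and, for $p$ odd, the Dade functor $D$.

Several of the main theorems about these functors reduce a question on all $p$-groups to a few small ones. They can be stated as gluing problems. By a \emph{class} we mean a nonempty class of finite $p$-groups closed under isomorphisms and subquotients. A class is \emph{finite} if it contains finitely many isomorphism types, and \emph{proper} if it omits some $p$-group.

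\begin{defn}
Let $\cX$ be a class, and let $\cX(G)$ be the set of sections $(T,S)$ of $G$ with $T/S\in\cX$. For a functor $F$, the maps $\Defres^G_{T/S}$ define a homomorphism
\[
r^F_G:F(G)\longrightarrow\varprojlim_{(T,S)\in\cX(G)}F(T/S)
\]
to the group of families compatible with conjugation and with passage to subsections. We denote its cokernel by $\Obs^{\cX}(F(G))$. We say that $F$ is \textbf{detected} on $\cX$ if $r_G^F$ is injective for every $G$, and \textbf{glued} on $\cX$ if $r^F_G$ is bijective for every $G$.
\end{defn}

The group $\Obs^{\cX}(F(G))$ is the obstruction group of Co\c skun and Yal\c c\i n \cite[Section 3]{CY} for the collection $\cX(G)$. Their theory grew out of the gluing problem of Bouc and Th\'evenaz \cite{BT-Glue}, and their calculations concern the collection of sections with $S\neq1$. Here we ask when a single class $\cX$ makes the obstruction vanish for all $G$.

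The known answers involve one particular group. Let $X$ be extraspecial of order $p^3$ and exponent $p$ if $p$ is odd, and dihedral of order $8$ if $p=2$. The linearization map $B\to R_\Qq$ is surjective by the Ritter--Segal theorem, and its kernel $K$ is the functor of \emph{Brauer relations}. For $p$ odd, Bouc \cite{Bouc-Dade} proved that $K$ is generated by a single element of $K(X)$; see also Tornehave \cite{Tornehave}. This is a key step in the classification of endo-permutation modules. Bouc and Th\'evenaz \cite{BT-Sectional} then proved, for $p$ odd, that $D$ is glued on the class consisting of $X$ and the elementary abelian groups of rank at most $3$. Their proof passes through the dual of $K$, and so concerns the relations among Brauer relations.

These two results describe the first steps of a resolution of $R_\Qq$. Our main theorem bounds all the steps.

\begin{thm}\label{thm:Main1}
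Let $p$ be odd. There is an exact sequence of $p$-biset functors
\[
\cdots\to P_2\to P_1\to P_0=B\to R_\Qq\to0
\]
in which $P_n$ is a finite direct sum of copies of $B_{X^n}$. More generally, for every finitely generated rational functor $F$ there is an $m\geq1$ such that $F$ has a resolution whose $n$-th term is a finite direct sum of copies of $B_{X^n\times C_{p^m}}$.
\end{thm}

Rational functors are recalled in Section \ref{sect:Complex}. For $p$ odd they are the rhetorical functors considered in \cite{CY}. The theorem says that the finitely generated ones are of type $\mathrm{FP}_\infty$. In particular, the $n$-th syzygies of $R_\Qq$ are generated by a group of order $p^{3n}$, exponent $p$ and class two.

For $p=2$ the statement fails, since every dihedral $2$-group has a Brauer relation that does not come from proper subquotients \cite{BD}. We prove a version for all primes in which the cyclic factor is replaced by a varying Roquette group (Theorem \ref{thm:Resolutions}).

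By duality we obtain a complete answer to the question above for rational functors at odd primes. Write $\partial F(G)$ for the subgroup of $F(G)$ killed by all deflations to proper quotients.

\begin{thm}\label{thm:Main2}
Let $p$ be odd and let $F$ be a rational functor. Then $F$ is glued on some finite class if and only if there is an $m\geq1$ such that
\[
\Res:\partial F(C_{p^{n+1}})\to\partial F(C_{p^n})
\]
is bijective for all $n\geq m$. In that case $F$ is glued on the class of subquotients of $X\times C_{p^m}$.
\end{thm}

For a group $Y$ and an abelian group $A$, let $I_{Y,A}$ be the functor $G\mapsto\Hom(B(G,Y),A)$, on which a biset acts by the transpose of its opposite.

\begin{thm}\label{thm:Main3}
Let $p$ be odd. There is an exact sequence
\[
0\to D\to I^0\to I^1\to I^2\to\cdots
\]
in which $I^n$ is a finite direct sum of copies of $I_{X^{n+1},\Zz}$ and $I_{X^n\times C_p,\Qq/\Zz}$. For every $n\geq0$, the kernel of $I^n\to I^{n+1}$ is glued on the class of subquotients of $X^{n+2}$.
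\end{thm}

One might hope to derive such results from a finiteness property of the whole category. This is possible for correspondence functors over a noetherian ring, where subfunctors of finitely generated functors are finitely generated \cite{BT-Corr}. For biset functors on all finite groups, Bouc \cite{Bouc-Units} found a finitely generated functor that is not finitely presented. Our last theorem shows that already for $p$-groups the failure is as bad as possible.

\begin{thm}\label{thm:Main4}
Let $p$ be any prime and let $E=C_p\times C_p\times C_p$.
\begin{enumerate}
\item There is a morphism $B_E\to B_E\oplus B_E$ whose kernel is not generated by its values on any proper class. In particular, the category of $p$-biset functors is not locally coherent.
\item There is a morphism $I_{E,\Ff_p}\oplus I_{E,\Ff_p}\to I_{E,\Ff_p}$ whose image is detected on the subquotients of $E$, but is not glued on any proper class.
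\item If multiplication by $p$ is invertible on $F$ and $F$ is detected on a proper class, then $F$ is glued on a proper class.
\end{enumerate}
\end{thm}

These results have two limitations. The classes are not claimed to be minimal, and for $D$ itself the class in \cite{BT-Sectional} is smaller than ours. We also do not solve the gluing problem for the local endo-permutation modules of a block, which is the original motivation for the subject.

The paper is organized as follows. Section \ref{sect:Representable} contains formal properties of gluing and a criterion for the existence of small resolutions. In Section \ref{sect:Complex} we build a complex of projective functors from the powers of $X$. We do not need it to be exact: its homology is rational, and can therefore be controlled on cyclic groups when $p$ is odd. We use this in Section \ref{sect:Resolutions} to prove Theorem \ref{thm:Main1}. Theorems \ref{thm:Main2} and \ref{thm:Main3} are proved in Section \ref{sect:Gluing}, and Theorem \ref{thm:Main4} in Section \ref{sect:General}.

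\section{Representable functors and gluing over a class}\label{sect:Representable}

\subsection{Biset functors}
The direct product of bisets is bilinear and satisfies $(b\times b')(c\times c')=bc\times b'c'$. By the Yoneda lemma,
\[
\Hom(B_Y,F)\cong F(Y)\qquad\text{and}\qquad\Hom(F,I_{Y,A})\cong\Hom(F(Y),A).
\]
So $B_Y$ is projective and $I_{Y,\Qq/\Zz}$ is injective. A functor is \emph{finitely generated} if it is a quotient of a finite sum of representable functors. Its values are then finitely generated abelian groups.

Deflation is a left inverse of inflation. We will often use the following consequence:
\begin{equation}\label{eqn:quotient}
\text{if $F(Y)=0$, then $F(Y')=0$ for every quotient $Y'$ of $Y$.}
\end{equation}

Put $F^\vee=\Hom(F(-),\Qq/\Zz)$ and $F^*=\Hom(F(-),\Zz)$, with bisets acting through their opposites. The operation $F\mapsto F^\vee$ is exact, the natural morphism $F\to F^{\vee\vee}$ is injective, and $B_Y^\vee=I_{Y,\Qq/\Zz}$.

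The group $B(G,Y)$ has a basis of transitive bisets, indexed by the conjugacy classes of subgroups $L\leq G\times Y$. Let $\sigma(L)=(T_L,S_L)$, where $T_L$ is the projection of $L$ to $G$ and $S_L=\{g\mid(g,1)\in L\}$. Then $T_L/S_L$ is isomorphic to a subquotient of $Y$. The map $\Indinf^G_{T/S}$ sends the basis element indexed by $\overline L\leq T/S\times Y$ to the one indexed by the preimage of $\overline L$ in $T\times Y$. These preimages are exactly the subgroups $L$ with $S\leq S_L\leq T_L\leq T$.

\subsection{Gluing}
Products of functors glued on $\cX$ are glued on $\cX$, and so are kernels of morphisms between such functors. Part (1) of the next lemma is a special case of the description of the inverse limit as a right adjoint in \cite{BT-Sectional}.

\begin{lem}\label{lem:Formal}
Let $\cX$ be a class.
\begin{enumerate}
\item If $Y\in\cX$, then $I_{Y,A}$ is glued on $\cX$.
\item If $I$ is glued on $\cX$ and $F\subseteq I$, then $F$ is detected on $\cX$ and $\Obs^{\cX}(F(G))\cong\ker r_G^{I/F}$.
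\item A functor glued on $\cX$ is glued on every larger class.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $I_{Y,A}(T/S)$ is a $(T\times Y)$-invariant function on the subgroups $L\leq G\times Y$ with $S\leq S_L\leq T_L\leq T$. Passing to a subsection restricts the function. So a compatible family $(f_{(T,S)})$ comes from exactly one function on all subgroups, namely $f(L)=f_{\sigma(L)}(L)$. This function is $(G\times Y)$-invariant because the family is compatible with conjugation.

(2) The compatible families for $F$ correspond to the elements $f\in I(G)$ with $\Defres^G_{T/S}f\in F(T/S)$ for all $(T,S)\in\cX(G)$. The group of these elements modulo $F(G)$ is $\ker r_G^{I/F}$.

(3) A compatible family over the larger class restricts to one over $\cX$, which comes from a unique $f\in F(G)$. For any section $(T,S)$ in the larger collection, $\Defres^G_{T/S}f$ and the given element of $F(T/S)$ agree on $\cX(T/S)$. Hence they are equal.
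\end{proof}

\subsection{A criterion for small resolutions}

\begin{lem}\label{lem:Criterion}
Let $\cY_0,\cY_1,\dots$ be sets of groups such that every member of $\cY_n$ is a quotient of a member of $\cY_{n+1}$. Suppose that, for every $n\geq0$, we have $\Ext^n(F,M)=0$ whenever $M$ vanishes on $\cY_n$. Then $F$ has a resolution $P_*$ in which $P_n$ is a direct sum of functors $B_Y$ with $Y\in\cY_n$, and every partial resolution of this form can be continued. If each $\cY_n$ is finite and the values of $F$ are finitely generated, the same holds with finite direct sums.
\end{lem}

\begin{proof}
Suppose $P_0,\dots,P_{n-1}$ have been chosen. Let $\Omega$ be the resulting $n$-th syzygy, with $\Omega=F$ and $P_{-1}=0$ when $n=0$. Let $M$ be the quotient of $\Omega$ by the subfunctor generated by the groups $\Omega(Y)$ with $Y\in\cY_n$. Then $M$ vanishes on $\cY_n$, so $\Hom(P_{n-1},M)=0$ by \eqref{eqn:quotient}. The exact sequence
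\[
\Hom(P_{n-1},M)\to\Hom(\Omega,M)\to\Ext^n(F,M)
\]
shows that the quotient map $\Omega\to M$ is zero. Thus $M=0$, and generators of the abelian groups $\Omega(Y)$, $Y\in\cY_n$, define a surjection $P_n\to\Omega$. Under the finiteness assumptions, finitely many generators suffice.
\end{proof}

\section{A complex with rational homology}\label{sect:Complex}

\subsection{Rational functors}
A \emph{Roquette group} is a $p$-group with no normal subgroup isomorphic to $C_p\times C_p$. For $p$ odd these are the cyclic groups. A functor $F$ is \emph{rational} if, for every $G$, induction and inflation give an isomorphism
\[
\bigoplus_S\partial F(N_G(S)/S)\cong F(G),
\]
where $S$ runs over a genetic basis of $G$ \cite[Chapter 10]{Bouc-Book}. The groups $N_G(S)/S$ are Roquette groups.

Let $Z$ be the center of $X$, and let $U$ and $V$ be non-conjugate non-central subgroups of order $p$. Put
\[
\delta=(X/U-X/UZ)-(X/V-X/VZ)\in B(X)=B(X,1).
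\]
We use the following results of Bouc.

\begin{thm}[Bouc]\label{thm:Bouc}\
\begin{enumerate}
\item A functor $F$ is rational if and only if $\delta\times\id_G:F(G)\to F(X\times G)$ is zero for every $G$.
\item The functor $R_\Qq$ is rational. Direct sums, subfunctors, quotients and duals of rational functors are rational. A rational functor that vanishes on all Roquette groups is zero.
\item If $p$ is odd, then $K$ is the subfunctor $\langle\delta\rangle$ of $B$ generated by $\delta$.
\end{enumerate}
\end{thm}

For (2) see \cite[Chapter 10]{Bouc-Book}, and for (3) see \cite[Section 6]{Bouc-Dade}. Part (1) is \cite[Theorem 5.3]{Bouc-Rational}. There it is stated as follows: $F$ is rational if and only if it kills the subgroup $\langle\delta\rangle(H\times G)$ of $B(H,G)$ for all $G$ and $H$. Viewing an $(H\times G\times X)$-set as an $(H,X\times G)$-biset shows that this subgroup consists of the morphisms $v(\delta\times\id_G)$ with $v\in B(H,X\times G)$. So the two statements agree.

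\subsection{The complex}
The following is the Amitsur construction applied to the morphism $\delta:1\to X$.

\begin{defn}
Let $Y$ be a group. For $0\leq i\leq n-1$, put
\[
\delta_i=\id_{X^i}\times\delta\times\id_{X^{n-1-i}\times Y}\in B(X^n\times Y,\,X^{n-1}\times Y).
\]
Let $C^Y_*$ be the complex of functors with $C_n^Y=B_{X^n\times Y}$ for $n\geq0$ and with differential
\[
d(b)=\sum_{i=0}^{n-1}(-1)^i\,b\,\delta_i.
\]
We write $L_Y=H_0(C_*^Y)$.
\end{defn}

We have $d^2=0$ because $\delta_j\delta_i=\delta_i\delta_{j-1}$ for $i<j$. If $p$ is odd, then $L_1=B/\langle\delta\rangle\cong R_\Qq$ by Theorem \ref{thm:Bouc}(3).

\begin{pro}\label{pro:Homology}
Every homology functor $H_t(C^Y_*)$ is rational. Every morphism from $B_Y$ to a rational functor factors through $L_Y$.
\end{pro}

\begin{proof}
Define $h:C_n^Y(G)\to C^Y_{n+1}(X\times G)$ by $h(b)=\id_X\times b$. Then
\[
h(b)\delta_0=\delta\times b\qquad\text{and}\qquad h(b)\delta_i=h(b\,\delta_{i-1})\quad\text{for }i\geq1.
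\]
It follows that
\[
(dh+hd)(b)=\delta\times b=(\delta\times\id_G)\,b.
\]
So $\delta\times\id_G:C^Y_*(G)\to C^Y_*(X\times G)$ is null-homotopic, and it induces zero on homology. The first assertion follows from Theorem \ref{thm:Bouc}(1).

A morphism $B_Y\to F$ corresponds to an element $x\in F(Y)$, and its composite with $d:C^Y_1\to C^Y_0$ corresponds to $(\delta\times\id_Y)x$. This element is zero if $F$ is rational.
\end{proof}

\subsection{Stability on cyclic groups}
Regard the groups $C_p\leq C_{p^2}\leq\cdots$ as an increasing chain. For $n\geq1$, put
\[
F^{[n]}=F(C_{p^n})\big/\Infl F(C_{p^n}/C_p).
\]
This is a natural direct summand of $F(C_{p^n})$, so $F\mapsto F^{[n]}$ is exact and preserves direct sums. Induction commutes with these inflations, and so gives maps $\iota_n:F^{[n]}\to F^{[n+1]}$.

\begin{defn}
Let $m\geq1$. A functor $F$ is \textbf{$m$-stable} if $\iota_n$ is bijective for all $n\geq m$.
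\end{defn}

By exactness, the $m$-stable functors are closed under kernels, cokernels and direct sums.

\begin{lem}\label{lem:Stable}
If the exponent of $Y$ divides $p^m$, then $B_Y$ is $m$-stable. Every finitely generated functor is $m$-stable for some $m$.
\end{lem}

\begin{proof}
The group $B_Y^{[n]}$ has a basis indexed by the $Y$-conjugacy classes of subgroups $L\leq C_{p^n}\times Y$ with $S_L=1$. The map $\iota_n$ sends the class of $L$ to the class of the same subgroup of $C_{p^{n+1}}\times Y$. Such a subgroup embeds in $Y$, so it lies in $C_{p^m}\times Y$. Hence $\iota_n$ is a bijection on bases for $n\geq m$.

A finitely generated functor $F$ is a quotient of a finite sum of functors $B_Y$. So its maps $\iota_n$ are surjective for large $n$. A sequence of surjections between finitely generated abelian groups eventually consists of isomorphisms.
\end{proof}

\begin{lem}\label{lem:Cover}
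Let $p$ be odd and let $C=C_{p^m}$. Every $m$-stable rational functor is a quotient of a direct sum of copies of $L_C$, with a kernel that is $m$-stable and rational.
\end{lem}

\begin{proof}
The group $X$ has exponent $p$. So $L_C$ is $m$-stable by Lemma \ref{lem:Stable}, and it is rational by Proposition \ref{pro:Homology}. Let $F$ be $m$-stable and rational. By Proposition \ref{pro:Homology} there is a morphism $\bigoplus L_C\to F$ that is surjective at $C$. Its kernel and its cokernel $N$ are $m$-stable and rational.

Since $N(C)=0$, we have $N(C_{p^n})=0$ for $n\leq m$ by \eqref{eqn:quotient}. For $n>m$ we have $N^{[n]}\cong N^{[m]}=0$, so $N(C_{p^n})$ is inflated from a cyclic group of order $p^{n-1}$. By induction, $N$ vanishes on all cyclic groups. Hence $N=0$ by Theorem \ref{thm:Bouc}(2).
\end{proof}

\section{Resolutions of rational functors}\label{sect:Resolutions}

The failure of $C_*^Y$ to be a resolution is measured by functors of the kind we are trying to resolve. This allows an induction on the homological degree, carried out for all of these functors at once.

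\begin{pro}\label{pro:Vanishing}
Let $(\cQ,\cR)$ be one of the following pairs.
\begin{enumerate}
\item[(a)] $\cQ$ is the set of Roquette groups and $\cR$ consists of all rational functors.
\item[(b)] $p$ is odd, $\cQ=\{C_{p^m}\}$, and $\cR$ consists of the $m$-stable rational functors.
\end{enumerate}
Let $n\geq0$, and let $M$ be any functor with $M(X^n\times Q)=0$ for all $Q\in\cQ$. Then $\Ext^n(F,M)=0$ for all $F\in\cR$.
\end{pro}

\begin{proof}
Both pairs have the following two properties.
\begin{enumerate}
\item[(i)] $H_t(C_*^Q)\in\cR$ for all $t\geq0$ and $Q\in\cQ$.
\item[(ii)] For each $F\in\cR$ there is an exact sequence $0\to F'\to\bigoplus_jL_{Q_j}\to F\to0$ with $Q_j\in\cQ$ and $F'\in\cR$.
\end{enumerate}
Property (i) follows from Proposition \ref{pro:Homology}, together with Lemma \ref{lem:Stable} in case (b). Property (ii) is Lemma \ref{lem:Cover} in case (b). In case (a), take one copy of $L_Q$ for each $Q\in\cQ$ and each element of $F(Q)$. The cokernel is rational and vanishes on Roquette groups, so it is zero.

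We argue by induction on $n$. By \eqref{eqn:quotient}, we have $M(X^s\times Q)=0$ for all $s\leq n$ and $Q\in\cQ$. So the induction hypothesis gives $\Ext^s(F,M)=0$ for all $s<n$ and $F\in\cR$.

Since $C_*^Q$ consists of projective functors, there is a first quadrant spectral sequence
\begin{equation}\label{eqn:SS}
E_2^{s,t}=\Ext^s(H_t(C^Q_*),M)\ \Longrightarrow\ H^{s+t}(\Hom(C_*^Q,M)).
\end{equation}
Its abutment is zero in degree $n$, because $\Hom(C_n^Q,M)=M(X^n\times Q)=0$. All differentials leaving the position $(n,0)$ are zero. Those entering it start at the positions $(n-r,r-1)$ with $r\geq2$, where the $E_2$-terms vanish by (i) and the induction hypothesis. Therefore
\[
\Ext^n(L_Q,M)=E_2^{n,0}=E_\infty^{n,0}=0.
\]
For an arbitrary $F\in\cR$, property (ii) gives an exact sequence
\[
\Ext^{n-1}(F',M)\to\Ext^n(F,M)\to\prod_j\Ext^n(L_{Q_j},M).
\]
Both outer terms are zero, which completes the induction.
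\end{proof}

Combining Proposition \ref{pro:Vanishing} with Lemma \ref{lem:Criterion} gives the following.

\begin{thm}\label{thm:Resolutions}
Let $F$ be a rational functor.
\begin{enumerate}
\item For every prime $p$, the functor $F$ has a resolution whose $n$-th term is a direct sum of functors $B_{X^n\times Q}$ with $Q$ a Roquette group.
\item If $p$ is odd and $F$ is $m$-stable, then $F$ has a resolution whose $n$-th term is a direct sum of copies of $B_{X^n\times C_{p^m}}$. If the values of $F$ are finitely generated, the sums can be taken to be finite.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:Main1}]
The second assertion follows from Lemma \ref{lem:Stable} and Theorem \ref{thm:Resolutions}(2).

For the first, let $M(X^n)=0$ and consider the spectral sequence \eqref{eqn:SS} for the complex $C_*^1$. Its abutment vanishes in degree $n$, and the functors $H_t(C^1_*)$ are rational and $1$-stable. For $2\leq r\leq n$, the group $X^{n-r}\times C_p$ is a quotient of $X^n$. So $E_2^{n-r,r-1}=0$ by Proposition \ref{pro:Vanishing}(b) with $m=1$. Hence $\Ext^n(R_\Qq,M)=E_2^{n,0}=0$. Now apply Lemma \ref{lem:Criterion} with $\cY_n=\{X^n\}$, starting from the surjection $B\to R_\Qq$.
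\end{proof}

\begin{cor}
Let $p$ be odd. For every functor $M$, the group $\Ext^n(R_\Qq,M)$ is a subquotient of a finite sum of copies of $M(X^n)$. If $M$ is simple and $\Ext^n(R_\Qq,M)\neq0$, then the minimal group of $M$ is a subquotient of $X^n$.
\end{cor}

\begin{proof}
Apply $\Hom(-,M)$ to the resolution in Theorem \ref{thm:Main1}. For the second assertion, recall that the minimal group of a simple functor is a subquotient of every group on which the functor is nonzero \cite[Section 4.3]{Bouc-Book}.
\end{proof}

\section{Gluing rational functors and endo-permutation modules}\label{sect:Gluing}

For $n\geq1$ we have $(F^\vee)^{[n]}\cong\Hom(\partial F(C_{p^n}),\Qq/\Zz)$, and $\iota_n$ corresponds to the transpose of restriction. So the condition in Theorem \ref{thm:Main2} says exactly that $F^\vee$ is $m$-stable. We then call $F$ \emph{$m$-costable}. This property passes to $F^{\vee\vee}$, and to cokernels of morphisms between $m$-costable functors.

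\begin{pro}\label{pro:Glued}
Every rational functor is glued on the class of subquotients of the groups $X\times Q$ with $Q$ a Roquette group. If $p$ is odd, every $m$-costable rational functor is glued on the class of subquotients of $X\times C_{p^m}$.
\end{pro}

\begin{proof}
In either case let $\cX$ be the stated class, and let $F$ satisfy the stated hypothesis. Theorem \ref{thm:Resolutions} gives a presentation $P_1\to P_0\to F^\vee\to0$ by direct sums of functors $B_Y$ with $Y\in\cX$. So $F^{\vee\vee}$ is the kernel of a morphism between products of functors $I_{Y,\Qq/\Zz}$ with $Y\in\cX$. By Lemma \ref{lem:Formal}(1), it is glued on $\cX$. In particular, its subfunctor $F$ is detected on $\cX$.

The functor $F^{\vee\vee}/F$ satisfies the same hypothesis as $F$, so it is also detected on $\cX$. By Lemma \ref{lem:Formal}(2), $F$ is glued on $\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main2}]
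Proposition \ref{pro:Glued} gives one direction and the last assertion. Conversely, suppose that $F$ is glued on a finite class. By Lemma \ref{lem:Formal}(3), we may take it to be the class $\cX$ of groups of order at most $p^m$, for some $m\geq1$. It suffices to show that restriction $\partial F(C_{p^n})\to\partial F(C_{p^m})$ is bijective for $n\geq m$.

Since $F$ is detected on $\cX$, an element of $F(C_{p^n})$ lies in $\partial F(C_{p^n})$ if and only if it vanishes on every $(T,S)\in\cX(C_{p^n})$ with $S\neq1$. The remaining sections in $\cX(C_{p^n})$ are the $(T,1)$ with $T\leq C_{p^m}$. So a compatible family that vanishes whenever $S\neq1$ is determined by its value at $(C_{p^m},1)$. The possible values are exactly the elements of $\partial F(C_{p^m})$. Since $F$ is glued on $\cX$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main3}]
Let $D_t$ be the torsion subfunctor of $D$. For $p$ odd, $D_t$ is a quotient of $R_\Qq^*$, and $D/D_t\cong B^*/R_\Qq^*\cong K^*$; see \cite{Bouc-Dade,BY} and the diagram in \cite[Section 7]{CY}. Thus $D_t$ is rational with finite values. For $n\geq1$, the group $\partial D_t(C_{p^n})$ has order $2$ and is generated by the class of the syzygy of the trivial module. Restriction preserves this class, so $D_t$ is $1$-costable.

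Apply Theorem \ref{thm:Resolutions}(2) to $D_t^\vee$ and dualize. Since $D_t^{\vee\vee}\cong D_t$, we obtain an injective coresolution of $D_t$ whose $n$-th term is a finite sum of copies of $I_{X^n\times C_p,\Qq/\Zz}$.

Theorem \ref{thm:Main1} gives an exact sequence $\cdots\to P_2\to P_1\to K\to0$. Its values are free abelian groups, so it splits at each group. Therefore $0\to K^*\to P_1^*\to P_2^*\to\cdots$ is exact, and $P_{n+1}^*$ is a finite sum of copies of $I_{X^{n+1},\Zz}$.

Now apply the horseshoe lemma to $0\to D_t\to D\to K^*\to0$. The lemma needs injectivity only for the coresolution of the subobject, so it gives the required sequence. The last assertion follows from Lemma \ref{lem:Formal}(1), since $I^n$ and $I^{n+1}$ are both glued on the subquotients of $X^{n+2}$.
\end{proof}

\section{Gluing arbitrary $p$-biset functors}\label{sect:General}

In this section $p$ is any prime.

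\subsection{Relations that involve every $p$-group}
Write $E=\langle z,u_1,u_2\rangle\cong C_p^3$. Let $a_i$ be the automorphism that sends $u_i$ to $u_iz$ and fixes the other two generators. Then $A=\langle a_1,a_2\rangle\cong C_p\times C_p$. The group $A$ acts on the functor $B_E$, and it permutes the transitive $(G,E)$-bisets through $L\mapsto(\id\times a)(L)$.

\begin{lem}\label{lem:Wild}
Let $\cX$ be a proper class. There are a group $G$ and a transitive $(G,E)$-biset $b$, fixed by $A$, with the following property. If $(T,S)\in\cX(G)$ and $b'$ is a transitive $(T/S,E)$-biset with $\Indinf_{T/S}^Gb'=b$, then $b'$ is not fixed by $A$.
\end{lem}

\begin{proof}
Choose a $p$-group $Q\notin\cX$, and let $\Gamma$ be the free group of rank two. The kernel $\Gamma_j$ of a surjection $\Gamma\to C_{p^j}$ is free of rank $p^j+1$, so it maps onto $Q$ for large $j$. The kernel of $\Gamma_j\to Q$ has finitely many $\Gamma$-conjugates, each normal of $p$-power index in $\Gamma_j$. Intersect all of them with the kernel of a surjection $\Gamma\to A$, and let $W$ be the quotient of $\Gamma$ by this intersection.

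Then $W$ is a finite $p$-group that has $Q$ as a subquotient and maps onto $A$. Since $W$ has two generators, the kernel of $W\to A$ is the Frattini subgroup $\Phi(W)$. Put $G=E\rtimes W$, so that $G\notin\cX$. Let $b$ be the biset indexed by $L=\{(e,e)\mid e\in E\}$. It is fixed by $A$, because every element of $A$ is induced by conjugation in $G$.

Suppose that $b=\Indinf^G_{T/S}b'$. Then $b'$ is indexed by the image of a conjugate $L'$ of $L$ with $S\times1\leq L'\leq T\times E$. This forces $S=1$ and $E\leq T$, and we have $L'=\{(\alpha(e),e)\mid e\in E\}$ for some $\alpha\in A$.

Assume that $b'$ is fixed by $A$. For each $a\in A$, the subgroup $(\id\times a)(L')=\{(\alpha a^{-1}(e),e)\mid e\in E\}$ is then $(T\times E)$-conjugate to $L'$. Since $E$ and $A$ are abelian, some element of $T$ acts on $E$ as $a^{-1}$. Hence $(T\cap W)\Phi(W)=W$, and so $T=G$. This contradicts $T\in\cX$.
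\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main4}(1) and (2)]
Let $\cX$ be a proper class, and take $G$ and $b$ from Lemma \ref{lem:Wild}. Let $(T,S)\in\cX(G)$, and let $\mathcal O$ be an $A$-orbit of transitive $(T/S,E)$-bisets. Since $\Indinf^G_{T/S}$ is $A$-equivariant and $b$ is fixed, either all members of $\mathcal O$ map to $b$ or none does. In the first case $p$ divides $|\mathcal O|$, by the lemma. Thus
\begin{equation}\label{eqn:orbit}
\text{the coefficient of $b$ in }\sum_{b'\in\mathcal O}\Indinf_{T/S}^Gb'\text{ is divisible by $p$.}
\end{equation}

(1) The kernel $N$ of $(a_1-1,a_2-1):B_E\to B_E\oplus B_E$ is the subfunctor of $A$-fixed points. Its values are spanned by orbit sums. Every transitive biset factors as $\Indinf\circ\,\mathrm{Iso}\circ\Defres$ \cite[Lemma 2.3.26]{Bouc-Book}. So the subfunctor generated by the values of $N$ on $\cX$ has the value
\[
\sum_{(T,S)\in\cX(G)}\Indinf_{T/S}^GN(T/S)
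\]
at $G$. By \eqref{eqn:orbit}, this subgroup does not contain $b\in N(G)$.

(2) Put $I=I_{E,\Ff_p}$ and $F=(a_1-1)I+(a_2-1)I$. Then $F$ is the image of a morphism $I\oplus I\to I$, and it is detected on the subquotients of $E$ by Lemma \ref{lem:Formal}. The group $F(H)$ consists of the $\Ff_p$-valued functions on transitive $(H,E)$-bisets whose sum over every $A$-orbit is zero.

Adding the subquotients of $E$ to a proper class gives a proper class. So by Lemma \ref{lem:Formal}(3) we may assume that $E\in\cX$. Let $f\in I(G)$ be the characteristic function of $b$. Then $f\notin F(G)$, since $\{b\}$ is an orbit. By \eqref{eqn:orbit}, we have $\Defres^G_{T/S}f\in F(T/S)$ for every $(T,S)\in\cX(G)$. Hence $\Obs^{\cX}(F(G))\neq0$ by Lemma \ref{lem:Formal}(2).
\end{proof}

\subsection{Inverting $p$}
Part (3) of Theorem \ref{thm:Main4} follows from the next proposition. The idempotent in its proof is due to Bouc \cite{Bouc-Idem}.

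\begin{pro}
Let $\cX$ be a proper class, and let $\cY$ be the class of subquotients of the groups $Y\times V$ with $Y\in\cX$ and $V$ elementary abelian. Then $\cY$ is proper. If $p$ is invertible on $F$ and $F$ is detected on $\cX$, then $F$ is glued on $\cY$.
\end{pro}

\begin{proof}
The Frattini subgroup of a group in $\cY$ lies in $\cX$. If $Q\notin\cX$, then $Q\wr C_p\notin\cY$, because the diagonal copy of $Q$ consists of $p$-th powers. So $\cY$ is proper.

Let $I=\prod_YI_{Y,F(Y)}$, where $Y$ runs over the isomorphism types in $\cX$. The identity maps of the groups $F(Y)$ give a morphism $F\to I$, which is injective because $F$ is detected on $\cX$. The functor $I$ is glued on $\cX$ and on $\cY$. By Lemma \ref{lem:Formal}(2), it suffices to show that $I/F$ is detected on $\cY$. By induction on $|G|$, this reduces to the following claim: if $G\notin\cY$ and $y\in(I/F)(G)$ is killed by all proper restrictions and deflations, then $y=0$.

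In $\Zz[1/p]\otimes B(G,G)$, put
\[
e=\sum_{\Phi(G)\leq H\leq G}\frac{\mu(H,G)}{|G:H|}\Ind_H^G\Res_H^G,
\qquad
f=\prod_N\bigl(1-\Infl_{G/N}^G\Def^G_{G/N}\bigr).
\]
Here $\mu$ is the M\"obius function of the subgroup lattice, and $N$ runs over the normal subgroups of $G$ of order $p$ contained in $\Phi(G)$. The factors of $f$ commute with each other. They commute with $e$ because $N\leq H$ for each $H$ in the sum. Clearly $efy=y$.

The element $e$ is the action of the primitive idempotent of the Burnside ring indexed by $G$, which restricts to zero on proper subgroups. So $\Res_T^Ge=0$ for $T<G$.

Suppose that $S\trianglelefteq G$ and $G/S\in\cX$. Then $S\cap\Phi(G)\neq1$, since otherwise $G$ would embed in $G/S\times G/\Phi(G)$ and would lie in $\cY$. So $S$ contains one of the subgroups $N$, and $\Def^G_{G/S}f=0$.

It follows that $\Defres^G_{T/S}ef=0$ for every $(T,S)\in\cX(G)$. Since $I$ is detected on $\cX$, the element $ef$ acts as zero on $I(G)$, and hence on $(I/F)(G)$. Therefore $y=efy=0$.
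\end{proof}

\end{document}
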